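\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{contribution}{Contribution}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\lfp}{\boldsymbol{\mu}}
\newcommand{\Update}{\texttt{improveLowerBound}}
\newcommand{\ApproxEV}{\texttt{approxEigenvec}}
\newcommand{\qedexample}{\hfill$\triangle$}

\begin{document}

\title{Termination of Optimistic Value Iteration for Polynomial Systems via a Sign Change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Termination of OVI via a Sign Change}
\institute{}
\maketitle

\begin{abstract}
Bounds on the return probabilities of a probabilistic pushdown automaton can be certified by a vector $\vec u$ with $\vec f(\vec u)\le\vec u$, where $\vec f$ is a positive polynomial system.
Winkler and Katoen (TACAS 2023) showed that their Optimistic Value Iteration algorithm finds such a vector for every feasible, clean, strongly connected, non-singular system.
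In this paper, we prove their theorem in about one page.
First, we observe that $\vec f(\vec x)-\vec x$ changes sign in all components at once when $\vec x$ crosses the least fixpoint along a positive eigenvector of the Jacobi matrix.
The negative side cannot lie below the least fixpoint, so it lies above.
Second, compactness shows that an infinite run would make guesses converging to a point on that side.
The spectral radius bound, the cone estimates, and the continuity of eigenvectors used in the original proof are not needed.

\keywords{Positive Polynomial Systems \and Optimistic Value Iteration \and Certifying Algorithms \and Probabilistic Pushdown Automata.}
\end{abstract}

\section{Introduction}

A verification result is easier to trust when it comes with a certificate.
For \emph{probabilistic pushdown automata} (pPDA), the basic quantities are the return probabilities, which form the least fixpoint $\lfp$ of a \emph{positive polynomial system} (PPS) $\vec x=\vec f(\vec x)$~\cite{EKM}.
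Every $\vec u\ge\vec 0$ with $\vec f(\vec u)\le\vec u$ bounds $\lfp$ from above.
Such an \emph{inductive} bound is a convenient certificate, since one evaluation of $\vec f$ checks it.

\emph{Optimistic Value Iteration} (OVI) searches for inductive bounds by guessing.
In the version of Winkler and Katoen~\cite{WK}, it improves a lower bound $\vec l$ on $\lfp$ and tests points $\vec l+\delta\vec v$, where $\vec v$ approximates the Perron-Frobenius eigenvector of the Jacobi matrix $\vec f'(\vec l)$.
Their main theorem~\cite[Thm.~3]{WK} states that the algorithm is correct on clean, strongly connected systems, and that it terminates if $\lfp$ is finite and $I-\vec f'(\lfp)$ is non-singular.

Termination is the substantial part. Its proof in~\cite{WK} has three ingredients:
(i)~the bound $\rho(\vec f'(\lfp))\le1$ on the spectral radius, imported from the analysis of Newton's method~\cite{EY,EKL};
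(ii)~a truncated cone of inductive points, built from operator norm estimates and a uniform bound on Taylor remainders;
(iii)~the continuous dependence of the eigenvector on the matrix.

\paragraph{Contributions.}
We show that \emph{the theorem can be proved without any of these three ingredients}. In detail:

\begin{contribution}
\emph{We give a short, self-contained termination proof for the unmodified algorithm.
A single expansion in one real variable, read on both sides of the fixpoint, replaces (i) and (ii).
Passing to a convergent subsequence replaces (iii).}
\end{contribution}

\begin{contribution}
\emph{We make the requirement on the eigenvector subroutine precise.
The proof in~\cite{WK} tacitly takes its accuracy to be locally uniform in the matrix.
We show that the theorem fails if accuracy is required only for each fixed matrix, and that a simple stopping rule provides the uniformity.}
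\end{contribution}

\paragraph{Related Work.}
OVI was introduced by Hartmanns and Kaminski~\cite{HK} for Markov decision processes.
The algorithm and theorem treated here are due to Winkler and Katoen~\cite{WK}.
So is the plan of linearizing along the eigenvector and letting the guesses converge to an interior point of the inductive region.
Their follow-up paper~\cite{WKlics} studies the existence and size of certificates, also without strong connectivity, and again builds on~\cite{EKL}.
We know of no termination proof other than that of~\cite{WK}; Winkler's 2026 dissertation was not available to us.

The idea of moving \emph{downwards} along an eigenvector to contradict minimality is not ours either.
Adj\'e, Gaubert, and Goubault~\cite[Prop.~3.2]{AGG} use it for order-preserving semidifferentiable maps, and it parallels the classical weak stability of minimal solutions of elliptic equations (see, e.g.,~\cite{Amann,CEP}).
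Our observation is that this argument and the construction of inductive bounds are the same calculation, and that OVI needs its outcome at just one point.

\paragraph{Paper Outline.}
Section~\ref{sec:prelims} fixes notation.
Section~\ref{sec:main} states the results and explains the ideas, and Section~\ref{sec:conclusion} concludes.
The entire proof of the main theorem is in Appendices~\ref{proof:sign} and~\ref{proof:main}.
Appendices~\ref{proof:char} and~\ref{proof:residual} prove two supplements on which it does not depend.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Notation for Vectors.}
We follow the conventions of~\cite{WK}.
The relations $\vec u\le\vec w$ and $\vec u\prec\vec w$ mean that $u_j\le w_j$, respectively $u_j<w_j$, for all $j$.
By $\vec u<\vec w$ we mean $\vec u\le\vec w$ and $\vec u\ne\vec w$.
Throughout, $\norm{\cdot}$ is the maximum norm, and vectors of norm $1$ are called \emph{normalized}.

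\paragraph{Positive Polynomial Systems (PPS).}
A PPS is a vector $\vec f$ of $n\ge1$ polynomials in $x_1,\dots,x_n$ with non-negative real coefficients.
It acts monotonically on the complete lattice $[0,\infty]^n$, where $0\cdot\infty=0$.
The Knaster-Tarski theorem~\cite{Tarski} therefore provides a least fixpoint $\lfp$, together with the following rule.

\begin{lemma}[Knaster-Tarski induction]
\label{lem:induction}
If $\vec u\ge\vec 0$ and $\vec f(\vec u)\le\vec u$, then $\lfp\le\vec u$.
\end{lemma}

A finite $\vec u$ as in the lemma is \emph{inductive}.
It is \emph{strictly inductive} if $\vec f(\vec u)\prec\vec u$.
The PPS is \emph{feasible} if $\lfp$ is finite, and \emph{clean} if $\lfp\succ\vec 0$.
Its Jacobi matrix is $\vec f'=(\partial f_i/\partial x_j)_{i,j}$.
For feasible $\vec f$ we abbreviate
\[
    A~=~\vec f'(\lfp)~.
\]

\paragraph{Matrices and Eigenvectors.}
A square matrix $M\ge0$ is \emph{irreducible} if every index can be reached from every other along edges $i\to j$ with $M_{ij}>0$.
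By the Perron-Frobenius theorem (e.g.~\cite[Ch.~8]{HJ}), such a matrix has exactly one normalized eigenvector $\vec p(M)\succ\vec 0$, and its eigenvalue is the spectral radius $\rho(M)$.
The vector $\vec p(M)$ occurs in the specification of the algorithm.
Our termination proof uses only that it is a non-negative normalized eigenvector.

\paragraph{Strong Connectivity.}
A PPS is \emph{strongly connected} if every index can be reached from every other along edges $i\to j$ such that $x_j$ occurs in $f_i$.
In this case $\vec f'(\vec u)$ is irreducible for all $\vec u\succ\vec 0$, because a non-zero polynomial with non-negative coefficients is positive at $\vec u$.

\begin{example}
\label{ex:running}
The PPS $x=\frac14(y^2+3)$, $y=\frac14(x^2+3)$ is feasible, clean, and strongly connected. It has
\[
    \lfp=\begin{pmatrix}1\\1\end{pmatrix},\qquad
    A=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix},\qquad
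    \vec v=\vec p(A)=\begin{pmatrix}1\\1\end{pmatrix}.
\]
At $\vec u=\lfp+t\vec v$ we find $\vec f(\vec u)-\vec u=(-\frac t2+\frac{t^2}4)\vec v$.
Both components change sign at $t=0$, and $\vec u$ is strictly inductive for $0<t<2$.
\qedexample
\end{example}

\section{Hitting Inductive Upper Bounds in PPS}
\label{sec:main}

We first locate strictly inductive points and then show that OVI comes close enough to one of them.

\subsection{Existence of Strictly Inductive Upper Bounds}

The sign change in Example~\ref{ex:running} occurs in general.

\begin{lemma}[Sign change]
\label{lem:sign}
Let $\vec f$ be feasible, clean, and strongly connected, with $I-A$ non-singular.
Suppose that $A\vec v=\lambda\vec v$ and $\vec v>\vec 0$.
Then $\vec v\succ\vec 0$, $\lambda<1$, and $\lfp+t\vec v$ is strictly inductive for all sufficiently small $t>0$.
\end{lemma}

The proof (see Appendix~\ref{proof:sign}) rests on the fact that $\vec f(\vec u)-\vec u$ equals $t(\lambda-1)\vec v$ to first order at $\vec u=\lfp+t\vec v$.
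As $\lambda\ne1$, the points on one side of $\lfp$ are strictly inductive.
By Lemma~\ref{lem:induction}, this must be the upper side.

Lemma~\ref{lem:sign} is all we need for termination.
As a by-product, it also yields the characterization from~\cite{WK} of the systems with non-trivial inductive bounds (see Appendix~\ref{proof:char}).

\begin{corollary}[{cf.~\cite[Lem.~2]{WK}}]
\label{cor:char}
For a feasible, clean, strongly connected PPS, these statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
    \item $I-A$ is non-singular.
    \item $\rho(A)<1$.
    \item Some finite $\vec u\succ\vec 0$ satisfies $\vec f(\vec u)<\vec u$.
    \item There is $\eta>0$ such that $\lfp+t\vec w$ is strictly inductive whenever $0<t\le\eta$ and $\norm{\vec w-\vec p(A)}\le\eta$.
\end{enumerate}
\end{corollary}

\subsection{The Algorithm and Its Termination}

Algorithm~\ref{alg:ovi} restates~\cite[Alg.~1]{WK}.
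It has two rational parameters $c,d\in(0,1)$.

\begin{algorithm}[h]
\caption{OVI for PPS, after Winkler and Katoen~\cite{WK}}
\label{alg:ovi}
\KwIn{a clean, strongly connected PPS $\vec f$ and a rational $\eps>0$}
$\vec l\gets\vec 0$; $N\gets0$; $\tau\gets\eps$\;
\While{true}{
    $\vec l'\gets\Update(\vec f,\vec l)$\;
    \If{$\norm{\vec l-\vec l'}\le\tau$}{
        $\vec v\gets\ApproxEV(\vec f'(\vec l),\tau)$ \tcp*{a round begins}
        \For{$k=0,\dots,N$}{
            $\vec u\gets\vec l+d^k\eps\,\vec v$\;
            \lIf{$\vec f(\vec u)\le\vec u$}{\Return $(\vec l,\vec u)$}
        }
        $N\gets N+1$; $\tau\gets c\tau$ \tcp*{the round ends}
    }
    $\vec l\gets\vec l'$\;
}
\end{algorithm}

The two subroutines are arbitrary, subject to the following contracts.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
    \item Iterating $\Update(\vec f,\cdot)$ from $\vec 0$ gives a non-decreasing sequence of rational vectors with limit $\lfp$.
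    \item $\ApproxEV$ returns normalized rational vectors, and its error vanishes with the tolerance:
    if $M_i\to M$, where all these matrices are non-negative and irreducible, and if $0<\tau_i\to0$, then
    \[
        \norm{\ApproxEV(M_i,\tau_i)-\vec p(M_i)}~\to~0~.
    \]
\end{enumerate}
In~\cite{WK}, the second contract is worded for a fixed matrix but applied to a convergent sequence of matrices.
We have stated it in the form in which it is applied.
Section~\ref{sec:impl} explains why this matters.

\begin{theorem}[{\cite[Thm.~3]{WK}}]
\label{thm:main}
Run Algorithm~\ref{alg:ovi} on a clean, strongly connected PPS $\vec f$ and a rational $\eps>0$.
Any output $(\vec l,\vec u)$ consists of rational vectors with
\[
    \vec l\le\lfp~,\qquad \vec f(\vec u)\le\vec u~,\qquad \norm{\vec l-\vec u}\le\eps~.
\]
If $\vec f$ is feasible and $I-\vec f'(\lfp)$ is non-singular, then the run terminates.
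\end{theorem}

The proof (see Appendix~\ref{proof:main}) considers an infinite run.
Its directions accumulate at a non-negative eigenvector $\vec v$ of $A$, and Lemma~\ref{lem:sign} gives one exponent $k$ for which $\lfp+d^k\eps\vec v$ is strictly inductive.
The algorithm tries this exponent in all but finitely many rounds.
Strict inequalities survive small perturbations, so one of these guesses succeeds.

\subsection{Considerations for the Eigenvector Subroutine}
\label{sec:impl}

We use the accuracy clause of (C2) only to obtain a subsequence of directions converging to a non-negative eigenvector of $A$.
The proof in~\cite{WK} infers from its contract that the whole sequence converges to $\vec p(A)$.
Our argument thus covers every subroutine for which that inference is valid.
Accuracy for each fixed matrix alone does not suffice for any proof:

\begin{example}
Take the PPS of Example~\ref{ex:running} with $\eps=1$ and $\vec l'=\vec f(\vec l)$.
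All lower bounds have the form $\vec l=(a,a)^T$ with rational $a\in[0,1)$.
Put $M_a=\vec f'(a,a)$ and $b=(1-a)/2$.
Start from a subroutine with error at most $\tau$, and alter it to return $(1,b)^T$ on the inputs $(M_a,\tau)$ with $\tau\ge b$.
For each fixed irreducible matrix, its error still tends to $0$ with $\tau$.
However, the algorithm calls it only when
\[
    \tau~\ge~\norm{\vec l-\vec l'}~=~\tfrac14(1-a)(3-a)~\ge~b~.
\]
Every guess therefore has second component at most $a+b<1$, and fails by Lemma~\ref{lem:induction}.
The run is infinite although $I-A$ is non-singular.
\qedexample
\end{example}

The usual residual test excludes such behavior (see Appendix~\ref{proof:residual}).

\begin{lemma}[Stopping rule]
\label{lem:residual}
Suppose that $\ApproxEV(M,\tau)$ always returns a normalized rational $\vec w\ge\vec 0$, and that $\bigl\lVert M\vec w-\norm{M\vec w}\,\vec w\bigr\rVert\le\tau$ whenever $M$ is irreducible.
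Then \textup{(C2)} holds.
\end{lemma}

The residual is continuous in $\vec w$ and vanishes at $\vec p(M)$.
Hence any iteration converging to $\vec p(M)$ passes the test after finitely many steps.
This includes the power iteration on $M+I$ proposed in~\cite{WK}.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have derived the termination of OVI for PPS from Knaster-Tarski induction, one first-order expansion, and compactness.
Like the original proof, ours gives no bound on the number of rounds.
Obtaining such a bound, and formalizing the argument in a proof assistant, are natural next steps.

\appendix
\section{Full Proofs}

\subsection{Proof of Lemma~\ref{lem:sign}}
\label{proof:sign}

Since $\lfp\succ\vec 0$, the matrix $A$ is irreducible.
If $v_i=0$, then $\sum_jA_{ij}v_j=\lambda v_i=0$, so $v_j=0$ whenever $A_{ij}>0$.
One zero component would thus force $\vec v=\vec 0$.
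Hence $\vec v\succ\vec 0$.
Also $\lambda\ne1$, because $I-A$ is non-singular.

From $\vec f(\lfp)=\lfp$ and $A\vec v=\lambda\vec v$ we get
\[
    \vec f(\lfp+t\vec v)-(\lfp+t\vec v)~=~t(\lambda-1)\vec v+O(t^2)
    \qquad(t\to0)~.
\]
For small $|t|$ we have $\lfp+t\vec v\succ\vec 0$.
Therefore $\lfp+t\vec v$ is strictly inductive whenever $|t|$ is small enough and $t(\lambda-1)<0$.
If $\lambda>1$, a small negative $t$ gives an inductive vector $\lfp+t\vec v\prec\lfp$, contradicting Lemma~\ref{lem:induction}.
So $\lambda<1$, and all small positive $t$ qualify.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{proof:main}

\emph{Correctness.}
By (C1), the returned $\vec l$ is rational and $\vec l\le\lfp$.
By (C2), the returned $\vec u=\vec l+d^k\eps\vec v$ is rational and $\norm{\vec u-\vec l}=d^k\eps\le\eps$.
The algorithm has itself checked $\vec f(\vec u)\le\vec u$.

\smallskip\noindent
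\emph{Termination.}
Let $\vec f$ be feasible and $I-A$ non-singular, and suppose the run is infinite.
The lower bounds converge to the finite vector $\lfp$, so $\norm{\vec l-\vec l'}\to0$.
Each tolerance is therefore eventually met, and there are infinitely many rounds $i=0,1,\dots$
Round $i$ has $N=i$ and $\tau=c^i\eps$.
Let $\vec l_i$ be its lower bound and $\vec v_i$ its direction.

As $\vec l_i\to\lfp\succ\vec 0$, the matrices $M_i=\vec f'(\vec l_i)$ are irreducible for large $i$ and tend to the irreducible matrix $A$.
Their eigenvectors $\vec p_i=\vec p(M_i)$ are non-negative and normalized, so
\[
    M_i\vec p_i~=~\norm{M_i\vec p_i}\,\vec p_i~.
\]
By compactness, we may restrict $i$ to a subsequence along which $\vec p_i$ tends to a normalized $\vec v\ge\vec 0$.
In the limit, $A\vec v=\norm{A\vec v}\,\vec v$.
Moreover, $\vec v_i\to\vec v$ by (C2).

By Lemma~\ref{lem:sign}, we can fix $k$ so large that $\vec u=\lfp+d^k\eps\vec v$ satisfies $\vec f(\vec u)\prec\vec u$.
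Every round $i\ge k$ tests the guess $\vec u_i=\vec l_i+d^k\eps\vec v_i$, and $\vec u_i\to\vec u$ along the subsequence.
Since $\vec f$ is continuous, $\vec f(\vec u_i)\prec\vec u_i$ for some $i\ge k$.
The algorithm returns in that round, a contradiction.
\qed

\subsection{Proof of Corollary~\ref{cor:char}}
\label{proof:char}

``(1)$\implies$(4)'':
As $\vec f(\lfp)=\lfp$, there is a polynomial map $\vec g$ with
\[
    \vec f(\lfp+t\vec w)-(\lfp+t\vec w)~=~t\,\vec g(t,\vec w)~,
    \qquad
    \vec g(0,\vec w)~=~(A-I)\vec w~.
\]
Lemma~\ref{lem:sign} gives $\vec g(0,\vec p(A))\prec\vec 0$.
Hence $\vec g(t,\vec w)\prec\vec 0$ and $\vec w\succ\vec 0$ for all $(t,\vec w)$ near $(0,\vec p(A))$.

\smallskip\noindent
``(4)$\implies$(3)'':
Take $\vec u=\lfp+\eta\,\vec p(A)$.

\smallskip\noindent
``(3)$\implies$(2)'':
By Lemma~\ref{lem:induction}, $\vec w=\vec u-\lfp\ge\vec 0$.
The polynomials $\vec f(\lfp+\vec x)$ have non-negative coefficients and affine part $\lfp+A\vec x$.
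Thus $A\vec w\le\vec f(\vec u)-\lfp<\vec w$.
Taking the scalar product with $\vec q=\vec p(A^T)\succ\vec 0$ gives $\rho(A)\,\vec q^T\vec w<\vec q^T\vec w$.
Since $\vec q^T\vec w\ge0$, this forces $\rho(A)<1$.

\smallskip\noindent
``(2)$\implies$(1)'':
The number $1$ is not an eigenvalue of $A$.
\qed

\subsection{Proof of Lemma~\ref{lem:residual}}
\label{proof:residual}

Let $M_i\to M$ and $\tau_i\to0$ be as in (C2), and let $\vec w_i$ be the vectors returned.
Every accumulation point $\vec w$ of $(\vec w_i)$ or of $(\vec p(M_i))$ is non-negative, normalized, and satisfies $M\vec w=\norm{M\vec w}\,\vec w$.
Irreducibility gives $\vec w\succ\vec 0$, as at the start of Appendix~\ref{proof:sign}, so $\vec w=\vec p(M)$.
Both sequences are bounded.
Hence both converge to $\vec p(M)$, and their difference tends to $\vec 0$.
\qed

\end{document}
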